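# A short proof of the correspondence between $m$-distance-regular graphs and multivariate $P$-polynomial association schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernard, Crampé, Vinet, Zaimi and Zhang proved that a symmetric association scheme is $m$-variate $P$-polynomial if and only if it consists of the $m$-distance matrices of an $m$-distance-regular graph. We give a short proof from the definitions, for every $m$ and every monomial order. Both implications follow from the inversion of one triangular matrix and a three-line lemma.

## 1. Previous work and what is new

Classically, a symmetric association scheme is $P$-polynomial if and only if it consists of the distance matrices of a distance-regular graph. Following the bivariate theory of [2], Bannai, Kurihara, Zhao and Zhu [1] defined $m$-variate $P$-polynomial schemes for an arbitrary monomial order. Bernard, Crampé, Vinet, Zaimi and Zhang then introduced $m$-distance-regular graphs and extended the classical equivalence [3, Theorem 3.10]. Recent work such as [6] quotes the theorem from [3], and I know of no other proof.

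The proof in [3] runs as follows.

* **From graphs to polynomials.** Shortest walks are reordered and cut at prescribed points (Corollary 3.5.1, Lemma 3.7). Certain intersection numbers are shown to vanish, and others not to vanish (Lemmas 3.8, 3.9). The conclusion then comes from the intersection-number criterion [1, Proposition 2.15]. That criterion is proved in the appendix of [3], using a simultaneous induction on two statements along the monomial order, over an enlarged domain.
* **From polynomials to graphs.** An identity between spans (Lemma A.1) handles distances inside the domain. Distances outside the domain are excluded by repeatedly rewriting a monomial until all its terms lie in the domain. One can instead quote a reduction lemma from [1, §2.4], which is proved by another induction along the monomial order.

**What is new** is the proof in Section 3. It rests on one observation: *a monomial whose exponent divides a distance is never a linear combination of smaller monomials.* In one direction this replaces the repeated rewriting by a single use of the boundary axiom. In the other it shows that the domain is closed downwards, with no cutting of walks. The polynomials themselves are read off from the inverse of a triangular matrix.

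The lemmas on intersection numbers, the criterion of [1] and the inductions along the monomial order are therefore neither cited nor reproved. The only outside facts we use are that products of adjacency matrices count walks, and that the inverse of an invertible triangular matrix is triangular. The proof also shows that one axiom of [1] can be weakened and that symmetry is inessential (Section 4).

**Credit for the ingredients.** Counting walks with commuting matrices is used in [3]. Our triangular matrix expresses the same change of basis as the span identity of [1, 3]. For $m=1$, our lemma is the familiar fact that the powers of an adjacency matrix up to the diameter are linearly independent [4, Chapter 2]. Its proof combines that argument with the standard fact that the leading monomials of an ideal are closed under taking multiples [5, Chapter 2]. Leading monomials are also used in [1], to describe the algebra of a scheme already known to be $P$-polynomial.

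## 2. Definitions and statement

Let $\mathbb N=\{0,1,2,\dots\}$, and let $e_1,\dots,e_m$ be the unit vectors of $\mathbb N^m$. Fix a *monomial order* $\le$, that is, a well-ordering of $\mathbb N^m$ such that $a<b$ implies $a+c<b+c$. As for monomials, we say that $b$ *divides* $a$ if $a-b\in\mathbb N^m$.

**The scheme.** Let $\mathcal Z=\{A_n: n\in\mathcal D\}$ be a *symmetric association scheme* on a finite set $X$. This means that the $A_n$ are nonzero symmetric $(0,1)$-matrices indexed by $X$, their sum is the all-ones matrix, one of them is the identity, and their span is closed under multiplication. They are linearly independent because their supports are disjoint. They commute because their products are symmetric. For $x,y\in X$, let $r(x,y)$ be the unique $n\in\mathcal D$ with $(A_n)_{xy}=1$. The map $r$ is onto $\mathcal D$.

Assume that $\{e_1,\dots,e_m\}\subseteq\mathcal D\subset\mathbb N^m$, and put
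$$M^a=A_{e_1}^{a_1}\cdots A_{e_m}^{a_m}\qquad(a\in\mathbb N^m),$$
so that $M^aM^b=M^{a+b}$. The scheme, with this labelling, is *$m$-variate $P$-polynomial* on $\mathcal D$ with respect to $\le$ if the following hold [1, Definition 2.7; 3, Definition 2.3].

* **(P1)** Every divisor of an element of $\mathcal D$ lies in $\mathcal D$.
* **(P2)** For each $n\in\mathcal D$, we can write $A_n=\sum_{a\in\mathcal D,\ a\le n}f_{na}M^a$ with scalars $f_{na}$ and $f_{nn}\ne0$.
* **(P3)** For each $a\in\mathcal D$ and each $i$, we have $M^{a+e_i}\in\operatorname{span}\{M^c: c\in\mathcal D,\ c\le a+e_i\}$.

**The graph.** Consider a graph whose edges are partitioned into colours $1,\dots,m$. The *$m$-length* of a walk is the vector in $\mathbb N^m$ whose $i$-th entry is the number of its steps of colour $i$. The *$m$-distance* $d(x,y)$ is the $\le$-least $m$-length of a walk from $x$ to $y$. The *$n$-th $m$-distance matrix* is the $(0,1)$-matrix of the relation $d(x,y)=n$.

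The coloured graph is *$m$-distance-regular* with respect to $\le$ [3, Definition 3.4] if it is connected, each $e_i$ occurs as an $m$-distance, and for all $a,b$ the number
$$|\{z: d(x,z)=a,\ d(z,y)=b\}|$$
depends on $x,y$ only through $d(x,y)$.

**Theorem** ([3, Theorem 3.10]). *Let $\mathcal Z$, $\mathcal D$ and $\le$ be as above. Let $G$ be the graph on $X$ in which $x,y$ are joined by an edge of colour $i$ when $(A_{e_i})_{xy}=1$. The following are equivalent.*

*(i) $G$ is $m$-distance-regular with respect to this colouring and $\le$, its set of $m$-distances is $\mathcal D$, and $A_n$ is its $n$-th $m$-distance matrix for every $n\in\mathcal D$.*

*(ii) $\mathcal Z$ is $m$-variate $P$-polynomial on $\mathcal D$ with respect to $\le$.*

## 3. The proof

Statement (i) says exactly that $G$ is connected and $d=r$. Indeed, if $d=r$, the $m$-distances form the set $\mathcal D$ and the $m$-distance matrices are the $A_n$. The number in the definition of regularity is then $(A_aA_b)_{xy}$, which depends only on $r(x,y)$. We compare $d$ and $r$ by writing each as a minimum.

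### The distance as a minimum

Since the $A_{e_i}$ commute, $(M^a)_{xy}$ counts the walks from $x$ to $y$ that follow any one prescribed colour sequence in which each colour $i$ occurs $a_i$ times. Hence
$$d(x,y)=\min\{a\in\mathbb N^m:(M^a)_{xy}\neq0\},\tag{1}$$
and this set is nonempty exactly when a walk joins $x$ to $y$.

Call $b\in\mathbb N^m$ *reducible* if $M^b\in\operatorname{span}\{M^c:c\in\mathbb N^m,\ c<b\}$.

**Lemma.** *No divisor of an $m$-distance is reducible.*

*Proof.* Suppose that $d(x,y)=b+t$ with $b,t\in\mathbb N^m$, and that $M^b=\sum_{c<b}\lambda_cM^c$, a finite sum. Multiplying by $M^t$ gives $M^{b+t}=\sum_{c<b}\lambda_cM^{c+t}$. Since $c+t<b+t$, formula (1) shows that the $(x,y)$ entry is nonzero on the left and zero on the right, a contradiction. ∎

### The label as a minimum

Every $M^a$ lies in the span of $\mathcal Z$, so
$$M^a=\sum_{n\in\mathcal D}w_{an}A_n\quad(a\in\mathbb N^m),\qquad\text{where } w_{an}=(M^a)_{xy}\text{ whenever }r(x,y)=n.\tag{2}$$
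Let $W$ be the square matrix $(w_{an})_{a,n\in\mathcal D}$, with rows and columns in increasing order.

Since the $A_n$ are linearly independent, the equations $A_n=\sum_{a\in\mathcal D}f_{na}M^a$ for $n\in\mathcal D$ say exactly that $(f_{na})$ is the inverse of $W$. Thus (P2) says that $W$ has a lower triangular inverse. Equivalently, $W$ is lower triangular with nonzero diagonal, which means that the first nonzero entry of each column $n$ lies in row $n$. By (2), therefore, **(P2) is equivalent to**
$$r(x,y)=\min\{a\in\mathcal D:(M^a)_{xy}\ne0\}\quad\text{for all }x,y\in X.\tag{3}$$

The minima in (1) and (3) differ only in the range of $a$.

### (ii) implies (i)

By (P2), formula (3) holds. In particular, any two vertices $x,y$ are joined by a walk.

Suppose that $d(x,y)\notin\mathcal D$. Go from $0$ to $d(x,y)$ by adding one unit vector at a time. Since $0\in\mathcal D$ by (P1), some step leads from an element $a\in\mathcal D$ to $a+e_i\notin\mathcal D$. Then $a+e_i$ is reducible by (P3), and it divides $d(x,y)$. This contradicts the Lemma.

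So $d(x,y)\in\mathcal D$. The minima in (1) and (3) therefore agree, and $d=r$.

### (i) implies (ii)

Suppose that $d=r$. Then the minimum in (1) equals $r(x,y)$ and lies in $\mathcal D$, so (3) holds. This gives (P2).

Now let $b\in\mathbb N^m$. By (1), we have $w_{bn}=0$ for every $n\in\mathcal D$ with $n>b$. Hence (2) and (P2) give
$$M^b\in\operatorname{span}\{A_n:n\in\mathcal D,\ n\le b\}\subseteq\operatorname{span}\{M^c:c\in\mathcal D,\ c\le b\}.$$
Taking $b=a+e_i$ gives (P3).

The same display shows that every $b\notin\mathcal D$ is reducible. By the Lemma, such a $b$ divides no $m$-distance, that is, no element of $\mathcal D$. This is (P1), and the theorem is proved. ∎

## 4. Remarks

These remarks are not needed for the proof.

**1. Axiom (P1) can be weakened to $0\in\mathcal D$.** This is the only part of (P1) used in proving (i), and (i) implies all of (P1). The condition $0\in\mathcal D$ cannot be dropped. For example, take $m=1$, $\mathcal D=\{1,2\}$, $A_1=\begin{pmatrix}0&1\\1&0\end{pmatrix}$ and $A_2=A_1^2=I$. Then (P2) and (P3) hold, but (P1) fails.

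**2. Symmetry is inessential.** It served only to make the $A_n$ commute and $G$ undirected. The theorem and its proof hold unchanged for all commutative association schemes, which is the setting of [1], if $G$ is read as a coloured digraph and walks are directed.

**3. Starting from a graph.** Let $H$ be any $m$-distance-regular graph. By definition, its $m$-distance matrices form a symmetric association scheme whose labels include $e_1,\dots,e_m$. The graph $G$ built from this scheme is obtained from $H$ by deleting, for each $i$, any edges of colour $i$ whose ends are at $m$-distance less than $e_i$. Such an edge lies on no shortest walk, since it could be replaced by a walk of smaller $m$-length. So $G$ and $H$ have the same $m$-distance function, statement (i) holds, and the scheme of $H$ is $m$-variate $P$-polynomial.

## References

Numbered statements of [3] refer to its arXiv version.

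[1] E. Bannai, H. Kurihara, D. Zhao and Y. Zhu, *Multivariate $P$- and/or $Q$-polynomial association schemes*, J. Combin. Theory Ser. A 213 (2025); arXiv:2305.00707.

[2] P.-A. Bernard, N. Crampé, L. Poulain d'Andecy, L. Vinet and M. Zaimi, *Bivariate $P$-polynomial association schemes*, Algebraic Combinatorics 7 (2024), 361–382.

[3] P.-A. Bernard, N. Crampé, L. Vinet, M. Zaimi and X. Zhang, *$m$-distance-regular graphs and their relation to multivariate $P$-polynomial association schemes*, Discrete Math. 347 (2024); arXiv:2309.16016.

[4] N. Biggs, *Algebraic Graph Theory*, 2nd ed., Cambridge University Press, 1993.

[5] D. Cox, J. Little and D. O'Shea, *Ideals, Varieties, and Algorithms*, 4th ed., Springer, 2015.

[6] M. Shi, J. Wang and P. Solé, *Codes in multivariate $P$-polynomial association schemes*, arXiv:2611.38846 (2026).
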